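\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{A}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Betw}{\mathrm{Betw}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}

\title[The spectrum of labelled growth rates]{The spectrum of labelled growth rates of $\omega$-categorical structures below $2^n n!$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell_n$ be the number of orbits of the automorphism group of an $\omega$-categorical structure on injective $n$-tuples. Bodor, Braunfeld and Hanson showed that $\ell_n$ lies in one of three ranges, the last being $\ell_n\geq n!/p(n)$ for a polynomial $p$. We find all possible asymptotics of $(\ell_n/n!)^{1/n}$ below the threshold $\ell_n\geq 2^nn!/p(n)$. For monadically stable structures they form an explicit scale of powers of $n$ and of iterated logarithms. For the others the sequence converges to an element of a countable subset of $[1,2)$, which we characterize. This set begins with $1$ and $(1+\sqrt3)/2$, its first accumulation point is $1/\log 2$, and its supremum is $2$.
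\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting orbits on tuples}

A countable structure $\fa$ is $\omega$-categorical exactly when $\aut(\fa)$ has finitely many orbits on $n$-tuples for each $n$. The number $\ell_n(\fa)$ of orbits on injective $n$-tuples is the \emph{labelled growth rate} of $\fa$. The study of these sequences goes back to Cameron; see \cite{Cam00}. Bodor, Braunfeld and Hanson \cite[Theorem 1.1]{BBH25} divided them into three ranges. Cellular structures have $\ell_n\leq cn^{\delta n}$ with $\delta<1$. The other monadically stable structures lie above the Bell numbers but eventually below $n!/c^n$ for every $c$. All remaining structures have $\ell_n\geq n!/p(n)$ for a polynomial $p$.

We determine, to within a factor $(1+o(1))^n$, which rates occur in these ranges below $2^nn!$. For a structure or an oligomorphic permutation group $G$, put
\[
g_n(G)=\Bigl(\frac{\ell_n(G)}{n!}\Bigr)^{1/n},\qquad F_G(x)=\sum_{n\geq0}\ell_n(G)\frac{x^n}{n!}.
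\]
We write $\log^{(k)}$ for the $k$-fold iterate of the natural logarithm. The letter $p$ always denotes a polynomial that is positive on the positive integers.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
For a countably infinite $\omega$-categorical structure $\fa$, exactly one of the following holds.
\begin{enumerate}
\item $\fa$ is cellular, and for some positive integers $d,m$,
\[g_n(\fa)\sim\Bigl(\frac{em}{(d-1)!\,n}\Bigr)^{1/d}.\]
\item $\fa$ is monadically stable but not cellular, and for some positive integers $k,d,m$,
\[g_n(\fa)\sim\Bigl(\frac{m}{d!\,\log^{(k)}n}\Bigr)^{1/d}.\]
\item $\fa$ is not monadically stable, and there are $\gamma\in[1,2)$ and a transitive oligomorphic group $H$, possibly of finite degree, with $F_H(1/\gamma)=2$, such that
\[g_n(\fa)\to\gamma\qquad\text{and}\qquad \ell_n(\fa)\geq\gamma^nn!/p(n)\ \text{ for some }p.\]
\item $\fa$ is not monadically stable, and $\ell_n(\fa)\geq2^nn!/p(n)$ for some $p$.
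\end{enumerate}
Every choice of the parameters in (1), (2) and (3) is realized by some $\fa$.
\end{theorem}

The gap above the cellular structures was first found by Bodirsky and Bodor \cite{BB21}. For primitive groups that are not highly homogeneous, Merola \cite{Mer01} proved a bound $c^nn!/p(n)$ with $c>1$. The closest analogues of Theorem \ref{thm:intro} concern orbits on $n$-element sets. There Braunfeld \cite{Bra22} described the subexponential rates, and Bodor \cite{Bod25}, building on Simon \cite{Sim25}, classified the structures that have no lower bound $2^n/p(n)$. Case (3) reaches beyond that class. For instance, a dense order with every point replaced by an infinite set has $2^{n-1}$ orbits on $n$-sets, and it falls under (3) with $\gamma=1/\log2$.

\subsection{The constants between $1$ and $2$}

Let $\Gamma$ be the set of constants $\gamma$ that occur in case (3). The groups $H$ that produce them are very restricted. By a \emph{Cameron group} we mean the automorphism group of one of the five reducts of $(\mathbb Q,<)$.

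\begin{theorem}[Theorem \ref{thm:constants}]\label{thm:introconstants}
\leavevmode
\begin{enumerate}
\item The set $\Gamma$ is countable. Every group $H$ as in Theorem \ref{thm:intro}(3) embeds in a wreath product of two groups, each of which is a finite primitive group or a Cameron group.
\item The elements of $\Gamma$ below $1/\log2$ are exactly the numbers $\gamma_1<\gamma_2<\cdots$, where $1/\gamma_d$ is the positive root of $x+x^2/2!+\dots+x^d/d!=1$.
\item The number $1/\log2$ belongs to $\Gamma$ and is a limit of $\Gamma$ from both sides. The supremum of $\Gamma$ is $2$.
\end{enumerate}
\end{theorem}

Here $\gamma_1=1$, $\gamma_2=(1+\sqrt3)/2\approx1.366$, $\gamma_3\approx1.431$ and $1/\log2\approx1.443$. So the range above $n!/p(n)$ contains infinitely many further gaps, the first of which runs from $(1+o(1))^nn!$ to $\gamma_2^nn!/p(n)$. The two theorems also show that the asymptotic classes of $g_n$ below $1/\log 2$ are well-ordered, in type $\omega^3+\omega$, and that well-ordering fails immediately above this value. We do not determine which rates occur in case (4).

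\subsection{Definable orders and Jordan sets}

Cases (1) and (2) come from Bodor's classification of monadically stable structures \cite{Bod24} by an analysis of generating functions. Most of the work is in case (3). We follow the plan of Simon \cite{Sim25}, who shows that definable linear quasi-orders carry no extra structure and then glues them together. Lemmas \ref{lem:intervals} and \ref{lem:overlap} are adaptations of his arguments. Under his hypothesis the classes of these quasi-orders are finite. Under ours they can be infinite and can contain further orders.

The main new step, Proposition \ref{prop:blocks}, is that these classes are nevertheless blocks of imprimitivity, since otherwise all binary trees can be defined. Extracting trees from Jordan sets is an idea from the work of Adeleke, Macpherson and Neumann \cite{AM96,AN96}, although we do not use their classification. The outcome is a structure theorem, Theorem \ref{thm:decomposition}.

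\section{Preliminaries}

\subsection{Permutation groups and generating functions}

All permutation groups act on nonempty, at most countable sets. A group and its closure have the same orbits on tuples. The closed oligomorphic groups are the automorphism groups of the finite and the $\omega$-categorical structures, and we apply model-theoretic adjectives to them accordingly.

Let $G\leq\sym(X)$, and write $G_A$ for the pointwise stabilizer of $A$. A relation is \emph{definable} if it is $G_A$-invariant for some finite $A$. A \emph{congruence} is a $G$-invariant equivalence relation. A \emph{block} is a nonempty set that is equal to or disjoint from each of its $G$-translates.

For $W\subseteq X$ let $G[W]=G_{X\setminus W}$. When counting its orbits we regard it as a group on $W$. We call $W$ a \emph{Jordan set} if $G[W]$ is transitive on $W$. The union of a family of Jordan sets with connected intersection graph is a Jordan set. If a Jordan set $W$ meets a block $B$, then one contains the other: when $B\not\subseteq W$, the group $G[W]$ fixes a point of $B$ and hence stabilizes $B$.

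Put $f_n(G)=\ell_n(G)/n!$ and $\gamma(G)=\liminf g_n(G)$. We write $\preceq$ for coefficientwise comparison of power series.

\begin{fact}[{\cite{Cam00}; \cite[Proposition 3.4, Lemma 3.15]{BBH25}}]\label{fact:basic}
Let $G$ and $H$ be oligomorphic.
\begin{enumerate}
\item For the action on the disjoint union, $F_{G\times H}=F_GF_H$. For the imprimitive action, $F_{G\wr H}=F_H(F_G-1)$, meaning composition of series.
\item If $G$ has infinite degree, then $\ell_n(G)$ is non-decreasing, and for each point $a$ we have $\ell_n(G)\leq\ell_n(G_a)\leq(n+1)\ell_{n+1}(G)$.
\end{enumerate}
\end{fact}

Thus $\gamma(G_A)=\gamma(G)$ for finite $A$, and a lower bound of the form $c^nn!/p(n)$ passes from $G_A$ to $G$.

A transitive group with a block $B$ embeds in $H_1\wr H_2$, where $H_1$ is the group induced on $B$ by its stabilizer and $H_2$ is the group induced on the translates of $B$. This gives lower bounds on growth. Upper bounds will come from the following lemma.

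\begin{lemma}\label{lem:upper}
Let $\bar G$ be the group induced by $G$ on the classes of a congruence. If $\Phi(0)=1$ and $F_{G[B]}\preceq\Phi$ for each class $B$, then $F_G\preceq F_{\bar G}(\Phi-1)$.
\end{lemma}

\begin{proof}
An injective $n$-tuple determines a partition $P_1,\dots,P_t$ of its index set and an injective $t$-tuple of classes. Given the partition and the orbit of the tuple of classes, we can move the $n$-tuple into fixed classes $B_1,\dots,B_t$. There remain at most $\prod_i\ell_{|P_i|}(G[B_i])$ orbits. Now sum over all choices.
\end{proof}

\begin{lemma}\label{lem:bf}
Let $G$ be closed, and let $W$ be a block of $G_A$, where $A$ is finite and disjoint from $W$. Let $C$ range over the finite sets with $A\subseteq C\subseteq X\setminus W$. Suppose that for each $k$ the number of $G_C$-orbits meeting $W^k$ is bounded. Then for each $k$ there is a $C$ such that the $G[W]$-orbits on $W^k$ are the traces of the $G_C$-orbits.
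\end{lemma}

\begin{proof}
For nonempty tuples in $W$, write $\bar a\approx\bar b$ if they lie in the same $G_C$-orbit for every $C$. In each length, a single $C$ decides this relation. Let $\bar a\approx\bar b$ and $a\in W$. Choose $C$ deciding $\approx$ in the next length, and $g\in G_C$ with $g\bar a=\bar b$. Then $gW=W$, so $(\bar a,a)\approx(\bar b,ga)$. By back and forth, $\bar a\mapsto\bar b$ extends to a permutation $h$ of $W$ with $h\bar c\approx\bar c$ for all $\bar c$. As $G$ is closed, the extension of $h$ by the identity lies in $G[W]$.
\end{proof}

A group is \emph{highly homogeneous} if it is transitive on $n$-element sets for every $n$. It is \emph{finitely related} if, for some $k$, it contains every permutation that preserves each of its orbits on $k$-tuples.

\begin{fact}[Cameron \cite{Cam76}]\label{fact:cameron}
The closed highly homogeneous groups of countably infinite degree are the automorphism groups $\Lin$, $\Betw$, $\Cyc$ and $\Sep$ of the dense linear order, betweenness relation, circular order and separation relation, together with the symmetric group $S_\omega$.
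\end{fact}

For $n\geq3$ these groups have $\ell_n=n!$, $n!/2$, $(n-1)!$, $(n-1)!/2$ and $1$, respectively. All five are finitely related.

Define $\rho(H)=\sup\{x\geq0:F_H(x)<2\}$, so that $\rho(H)\leq1$. Then
\begin{equation}\label{eq:wr}
F_{H\wr\Lin}=\frac1{2-F_H}\qquad\text{and}\qquad g_n(H\wr\Lin)\to\frac1{\rho(H)}.
\end{equation}
The limit exists by Fekete's lemma, because the coefficients of $\sum_t(F_H-1)^t$ are positive and supermultiplicative.

\subsection{Stability, monadic stability and NIP}

A structure is \emph{monadically stable} if all expansions of its theory by unary predicates are stable. We refer to \cite{BBH25} for stability, NIP and cellularity, which enter only through the next two facts.

\begin{fact}\label{fact:ms}
Among closed oligomorphic groups, the following hold.
\begin{enumerate}
\item The monadically stable groups form the smallest isomorphism-closed class that contains the groups of finite degree and is closed under finite direct products, wreath products $G\mapsto G\wr S_\omega$, and supergroups of finite index \cite[Section 1]{Bod24}.
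\item They are finitely related \cite{Lac92}, and there are countably many up to isomorphism, since they are automorphism groups of finitely bounded homogeneous structures \cite{Bod24}.
\item An infinite primitive monadically stable group is highly homogeneous. Indeed, it has subexponentially many orbits on $n$-sets \cite{Bra22}, so Macpherson's theorem \cite{Mac85} applies.
\item A group is cellular if and only if $\ell_n\leq cn^{\delta n}$ for some $c$ and some $\delta<1$ \cite[Theorem 3.54]{Bod24}.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:nip}
Let $G\leq\sym(X)$ be closed and oligomorphic.
\begin{enumerate}
\item If $G$ is not NIP, then $\log\ell_n(G)=\Omega(n^2)$ \cite{Mac87}.
\item If $G$ is stable but not monadically stable, then for every $\varepsilon>0$ we eventually have $\ell_n(G)>n^{(2-\varepsilon)n}$ \cite[Lemma 3.19]{BBH25}.
\item If $G$ is NIP and unstable, then some definable subset of $X$ carries a definable linear quasi-order with infinitely many classes \cite{Sim22}; see also \cite[Section 2]{Sim25}.
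\end{enumerate}
\end{fact}

\section{Labelled growth rates}

\subsection{Monadically stable structures}

We carry an upper bound on $F_G$ and a lower bound on its coefficients through the operations of Fact \ref{fact:ms}(1).

\begin{definition}
Let $k,d,m$ be positive integers and $a=m/d!$. Put $\theta(n)=(eda/n)^{1/d}$ if $k=1$, and $\theta(n)=(a/\log^{(k-1)}n)^{1/d}$ if $k\geq2$. We say that $G$ has \emph{type} $(k,d,a)$ if $F_G$ is entire and
\begin{itemize}
\item[(U)] $\log^{(k)}F_G(x)\leq(a+o(1))x^d$ as $x\to\infty$;
\item[(L)] $g_n(G)\geq(1-o(1))\theta(n)$ as $n\to\infty$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:ms}
Every monadically stable group of infinite degree has a type, and every type occurs. A group of type $(k,d,a)$ satisfies $g_n\sim\theta(n)$.
\end{theorem}

\begin{proof}
For the last assertion we use $f_n\leq F_G(x)x^{-n}$. If $k=1$, take $x^d=n/(da)$. Then (U) gives $g_n\leq(1+o(1))e^{1/d}(da/n)^{1/d}$. If $k\geq2$, fix $a'>a$ and take $x^d=(\log^{(k-1)}n)/a'$. Then (U) gives $\log F_G(x)=o(n)$, so $g_n\leq(1+o(1))/x$. Now let $a'$ decrease to $a$.

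We prove the first assertion by induction on the construction in Fact \ref{fact:ms}(1). Passing to a supergroup of finite index changes $\ell_n$ by a bounded factor, and so preserves the type.

\emph{Direct products.} Suppose that the factors have types $(1,d,a_1)$ and $(1,d,a_2)$. Then the product has type $(1,d,a_1+a_2)$. Here (U) follows by adding logarithms. For (L), use $f_n(G_1\times G_2)\geq f_{n_1}(G_1)f_{n_2}(G_2)$ with $n_1+n_2=n$ and $n_i\sim na_i/(a_1+a_2)$.

In every other case with an infinite factor, the product has the lexicographically largest type $(k,d,a)$ of a factor. Condition (L) is inherited from that factor. If $k=1$, the other factor contributes $o(x^d)$ to $\log F$. If $k\geq2$, both factors satisfy (U) for $(k,d,a)$, and it suffices to note that $\log F_{G_1\times G_2}\leq2\max_i\log F_{G_i}$.

\emph{Wreath products.} Let $G=K\wr S_\omega$, so that $F_G=\exp(F_K-1)$. If $K$ has finite degree $d$, we claim that $G$ has type $(1,d,a)$ with $a=\ell_d(K)/d!$. If $K$ has type $(k,d,a)$, we claim that $G$ has type $(k+1,d,a)$. In both cases (U) is immediate. For $s\leq n$ and $j=\lfloor n/s\rfloor$, monotonicity of $\ell_n(G)$ gives
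\[
f_n(G)\geq n^{-s}f_{js}(G)\geq n^{-s}f_s(K)^j/j!.
\]
If $K$ is finite, take $s=d$; then (L) follows from Stirling's formula. Otherwise $g_s(K)\leq1$ for large $s$, and $j!\leq n^{n/s}$, so
\[
g_n(G)\geq n^{-s/n}\,n^{-1/s}\,g_s(K).
\]
For $k=1$ take $s=\lceil d\log n\rceil$. The right side is then asymptotic to $e^{-1/d}(ea/\log n)^{1/d}$, as required. For $k\geq2$ take $s=\lceil\log n\log\log n\rceil$. Then $n^{-1/s}\to1$ and $\log^{(k-1)}s\sim\log^{(k)}n$, which again gives (L).

Finally, the direct product of $m$ copies of $S_d\wr S_\omega$ has type $(1,d,m/d!)$, and further wreath products with $S_\omega$ raise $k$.
\end{proof}

\subsection{Structures that are not monadically stable}

\subsubsection{Three configurations}

Given a rooted binary tree with labelled leaves, write $ij|l$ if the leaves $i,j,l$ are distinct and some node lies on the paths from the root to $i$ and $j$ but not on the path to $l$. This relation determines the tree.

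\begin{definition}
A closed oligomorphic group $G\leq\sym(X)$ is \emph{tame} if $\gamma(G)<\infty$ and none of the following is definable on a subset of $X$.
\begin{itemize}
\item[(T1)] A linear quasi-order and a set $P$, with arbitrarily long strictly increasing sequences that alternate between $P$ and its complement.
\item[(T2)] A linear quasi-order and a binary relation $R$, such that infinitely many classes of the quasi-order contain arbitrarily large finite sets on which $R$ is a strict linear order.
\item[(T3)] A ternary relation $T$ such that, for each rooted binary tree with leaves $1,\dots,n$, there are distinct $a_1,\dots,a_n$ with $T(a_i,a_j,a_l)\Leftrightarrow ij|l$ for all distinct $i,j,l$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:wild}
A closed oligomorphic group that is not tame has $\ell_n\geq2^nn!/p(n)$ for some $p$.
\end{lemma}

\begin{proof}
This is clear if $\gamma(G)=\infty$. Otherwise, fix the parameters of a configuration and count orbits of their stabilizer. From (T1) we get $2^nn!$ orbits, one for each two-coloured linear order on the indices. From (T2) we get $2^{n-1}n!$, one for each linear order cut into consecutive parts. From (T3) we get $(2n-3)!!\geq2^{n-1}(n-1)!/(2n-1)$, one for each tree. Now apply Fact \ref{fact:basic}(2).
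\end{proof}

Tameness passes to $G_A$ for finite $A$. It also passes to the closure of the group induced on a block or on the classes of a congruence, because orbits and configurations in those groups lift to $G$. By Fact \ref{fact:nip}, a tame group is NIP, and a stable tame group is monadically stable.

From here to Theorem \ref{thm:decomposition}, $G\leq\sym(X)$ is tame.

\subsubsection{Segments}

\begin{definition}
Let $A$ be finite. A \emph{segment over $A$} is an orbit $V$ of $G_A$ together with a $G_A$-invariant linear quasi-order that has at least two classes. These classes are the \emph{fibres} of $V$. An \emph{interval} of $V$ is a nonempty set $\{v\in V:u<v<w\}$, where $u,w\in V$ and either bound may be omitted. It is \emph{bounded} if both bounds are present. A tuple is \emph{increasing} if its entries lie in strictly increasing fibres.
\end{definition}

By transitivity, the order on the fibres has no endpoints. It is dense, since otherwise every fibre would have a successor and there would be infinitely many orbits on pairs. In particular, $V$ is infinite and disjoint from $A$.

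\begin{lemma}\label{lem:intervals}
Let $V$ be a segment over $A$, and let $C\subseteq X$ be finite. Each of the intervals into which $V$ is cut by the fibres meeting $C$ is an orbit of $G_{A\cup C}$.
\end{lemma}

\begin{proof}
By induction we may assume $C=\{c\}$, since the resulting intervals are again segments. Let $L$ be the ordered set of fibres, let $\bar L$ be its Dedekind completion without endpoints, and write $[v]$ for the fibre of $v$. Call $t\in\bar L$ a \emph{break} if there is no neighbourhood of $t$ whose fibres all lie in one orbit of $G_{A\cup C}$.

There are only finitely many breaks. Otherwise, arbitrarily many disjoint neighbourhoods would meet both a fixed orbit and its complement, giving (T1). Intervals of $\bar L$ are connected, so each piece into which the breaks cut $V$ lies in one orbit. It therefore suffices to show that the only possible break is $[c]$, in the case $c\in V$.

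Suppose that $t$ is another break. It is fixed by $G_{A\cup C}$, so $\tau(gc)=gt$ defines a $G_A$-equivariant map from the $G_A$-orbit of $c$ to $\bar L$. We use the following observation.
\begin{itemize}
\item[$(\dagger)$] Let $I$ be an interval of $V$, and let $D$ be a definable subset of the domain of $\tau$ that is disjoint from $I$. If $\tau(D)$ lies in the convex hull of $I$ in $\bar L$, then $\tau(D)$ is finite.
\end{itemize}
Indeed, if $\tau(D)$ were infinite, then ordering $D\cup I$ by position in $\bar L$ would give (T1) with $P=D$.

If $c\notin V$, then $(\dagger)$ shows that $\tau$ has finite image. So $G_A$ fixes a point of $\bar L$, contradicting its transitivity on $L$.

Hence $c\in V$, and by symmetry we may assume $t>[c]$. For $u\in V$, the set $\{\tau(v):v<u,\ \tau(v)>[u]\}$ is finite by $(\dagger)$. It is nonempty when $[c]<[u]<t$, and therefore for all $u$ by transitivity. So $\mu(u)=\max\{\tau(v):v<u\}$ exists and exceeds $[u]$. The map $\mu$ is equivariant, non-decreasing and unbounded. If $\mu(u)=\tau(v)$ with $v<u$, then $\mu$ takes the value $\mu(u)$ throughout the interval between $v$ and $u$. Comparing values of $\mu$ thus gives a definable linear quasi-order with infinitely many classes, each containing an interval of $V$. With $<$ as the relation $R$, this is (T2).
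\end{proof}

Consequently every interval is a segment. Every definable set contains or misses each of the intervals cut out by some finite $C$. Moreover, if $C\cap V=\emptyset$, then $G_{A\cup C}$ is transitive on the increasing $k$-tuples of $V$, as one sees by matching their entries from left to right.

The \emph{fibre group} of $V$ is $N=G[U]$ for a fibre $U$. Up to isomorphism it does not depend on $U$.

\begin{proposition}\label{prop:fibres}
Let $V$ be a segment over $A$, let $U$ be a fibre, and let $N=G[U]$. For finite $C$ with $A\subseteq C\subseteq X\setminus U$, let $H_C$ be the group induced on $U$ by its setwise stabilizer in $G_C$.
\begin{enumerate}
\item We have $F_{G_C}\succeq1/(2-F_{H_C})$. For each $k$ there is a $C$ such that $H_C$ and $N$ have the same orbits on $U^k$.
\item The group $N$ is transitive and tame, and $1/\rho(N)\leq\gamma(G)$.
\item The group $G[V]$ is transitive on the increasing $k$-tuples of $V$, for each $k$.
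\end{enumerate}
In particular, segments, their intervals and their fibres are definable Jordan sets.
\end{proposition}

\begin{proof}
(1) By Lemma \ref{lem:intervals}, $U$ lies in an interval $I$ that is an orbit of $G_C$. So $H_C$ is transitive, and the group induced by $G_C$ on $I$ embeds in $H_C\wr\Lin$. This gives the inequality. By \eqref{eq:wr},
\[1/\rho(H_C)\leq\gamma(G_C)=\gamma(G).\]
Thus $F_{H_C}(x)<2$ whenever $0<x<1/\gamma(G)$, and so $\ell_k(H_C)$ is bounded independently of $C$. Now apply Lemma \ref{lem:bf} to $U$.

(2) By (1), $N$ is transitive and each partial sum of $F_N$ is a partial sum of some $F_{H_C}$. Hence $F_N(x)\leq2$ for $0<x<1/\gamma(G)$. It follows that $\gamma(N)\leq1/\rho(N)\leq\gamma(G)$. The group $N$ is closed, and by (1) every relation definable for $N$ is definable for $G$. So $N$ is tame.

(3) Fix $k$ fibres. If $C\supseteq A$ is finite and disjoint from $V$, then $G_C$ can move any $k$-tuple of $V$ into these fibres. It also contains their fibre groups, which are oligomorphic. So the number of $G_C$-orbits on $V^k$ is bounded, and Lemma \ref{lem:bf} applies to $V$. Since each such $G_C$ is transitive on increasing $k$-tuples, so is $G[V]$.
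\end{proof}

Note that $G[V]\leq G_A$, so $G[V]$ preserves the order of $V$.

\subsubsection{Fibres are blocks}

Call a tuple \emph{symmetric} for $G$ if all its rearrangements lie in its $G$-orbit. The increasing tuples of a segment $V$ cannot all be symmetric. If they were, the $G$-translates of $\{v\in V:v<u\}$ would shatter arbitrarily large finite sets, contradicting NIP. The \emph{arity} of $V$ in $G$ is the least $k$ for which the increasing $k$-tuples are not symmetric. Intervals and translates of $V$ have the same arity as $V$.

\begin{lemma}\label{lem:germ}
Let $U$ be a fibre of a segment $V$. If a definable Jordan set $W$ meets $U$ and is not contained in $U$, then $W$ contains an interval of $V$ with endpoint $U$.
\end{lemma}

\begin{proof}
Choose intervals $I_-$ and $I_+$, adjacent to $U$ from below and above, each contained in or disjoint from $W$. Suppose that both are disjoint from $W$. Take $x\in W\cap U$, $y\in W\setminus U$, and $g\in G[W]$ with $gx=y$. Then $y$ lies outside the interval $I=I_-\cup U\cup I_+$.

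Let $k$ be the arity of $V$. Using $G[I]$, we see that the tuples $(y,\bar t)$, with $\bar t$ an increasing $(k-1)$-tuple in $I_-\cup I_+$, all lie in one orbit. Since $g$ fixes $I_-\cup I_+$ pointwise, the same is true of the tuples $(x,\bar t)$. Any number of the entries of $\bar t$ may be chosen below $x$. Hence moving any one entry of an increasing $k$-tuple to the front does not change its orbit. These moves generate $S_k$, so increasing $k$-tuples are symmetric, a contradiction.
\end{proof}

\begin{proposition}\label{prop:blocks}
In a tame group $G$, every fibre of every segment is a block of $G$.
\end{proposition}

\begin{proof}
We use induction on the arity $k$ of the segment $V$, for all tame groups at once. Suppose that a fibre $U$ is not a block. Call the $G$-translates of $U$ \emph{cones}. We will show that each cone contains two disjoint cones that can be recognized from a pair of points, and so obtain (T3).

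There is $g\in G$ such that $U$ meets $gU$ and $U\not\subseteq gU$. By Lemma \ref{lem:germ}, $U$ contains an interval $V'$ of $gV$. The segment $V'$ has arity $k$, and its fibres are cones.

\emph{Step 1: each increasing pair of $V'$ is swapped by an element of $G[U]$.} These pairs lie in one orbit of $G[V']\leq G[U]$. Suppose that the claim fails. By Proposition \ref{prop:fibres}(1), there is a finite $C$ disjoint from $U$ and a $G_C$-orbit $R$ that contains all these pairs and none of their reverses. Then $R$ linearly orders an infinite subset of $U$. By Lemma \ref{lem:intervals}, it does so in every fibre of an interval around $U$. This is (T2).

\emph{Step 2: naming a point.} By Step 1, $k\geq3$. Let $(v_1,\dots,v_k)$ be increasing in $V'$. If $(v_2,\dots,v_k)$ were symmetric for $G_{v_1}$ and $(v_1,\dots,v_{k-1})$ were symmetric for $G_{v_k}$, then the whole tuple would be symmetric for $G$. So, after reversing the order if necessary, there is $y\in V'$ such that $\{v\in V':v>y\}$ is a segment of $G_y$ of arity less than $k$. By induction, its fibres are blocks of $G_y$.

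Fix $x>y$ in $V'$, and let $U_x$ and $U_y$ be the fibres of $x$ and $y$. Let $\Omega$ be the $G$-orbit of $(x,y)$. Since $U_x$ is a block of $G_y$, it is invariant under $G_{\{x,y\}}$. Hence
\[\beta(hx,hy)=hU_x\qquad(h\in G)\]
defines an equivariant map on $\Omega$.

\emph{Step 3: splitting a cone.} Let $s\in G[U]$ swap $x$ and $y$. Then $(y,x)\in\Omega$, and $\beta(y,x)=sU_x$ is a cone inside $U$ and a block of $G_x$. It meets $U_y$, which is a Jordan set of $G_x$. So one of $sU_x$ and $U_y$ contains the other. Let $U'$ be the smaller one. It is a cone that contains $y$ and is disjoint from $U_x$.

For $a\in U_x$ and $b\in U'$, some element of $G[U_x]\,G[U']$ sends $(x,y)$ to $(a,b)$. This element stabilizes $U_x$, $U'$ and $U$. Therefore $(a,b),(b,a)\in\Omega$ and
\begin{equation}\label{eq:split}
U_x\subseteq\beta(a,b)\subseteq U,\qquad U'\subseteq\beta(b,a)\subseteq U.
\end{equation}
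By translation, every cone contains two disjoint cones with the corresponding property.

\emph{Step 4: trees.} Given a rooted binary tree, assign $U$ to the root. Recursively, assign to the children of each node two disjoint subcones as in \eqref{eq:split}. Choose a point $a_i$ in the cone of each leaf $i$. Let $T(a,b,c)$ be the invariant relation
\[(a,c),(b,c)\in\Omega,\qquad b\in\beta(a,c),\qquad a\in\beta(b,c).\]
If $ij|l$, then the lower inclusions in \eqref{eq:split} give $T(a_i,a_j,a_l)$. If $il|j$, then $\beta(a_i,a_l)$ lies in the cone of the last common ancestor of $i$ and $l$. That cone omits $a_j$, so $T(a_i,a_j,a_l)$ fails. The case $jl|i$ is symmetric. This is (T3), a contradiction.
\end{proof}

\subsubsection{Lines}

Fix a fibre $U$ of a segment, and let $\Sc$ be the set of all segments whose fibres are translates of $U$. By Proposition \ref{prop:blocks}, two such fibres are equal or disjoint.

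A \emph{line} is the union of a connected component of the intersection graph on $\Sc$, for some choice of $U$. Its \emph{fibres} are the translates of $U$ that it contains. Every line is both a block and a Jordan set, and every segment lies in a line.

\begin{lemma}\label{lem:overlap}
If $S,S'\in\Sc$ have a common fibre $U_0$, then $S'$ contains an interval of $S$ that contains $U_0$.
\end{lemma}

\begin{proof}
Let $S''$ be a bounded interval of $S'$ containing $U_0$. Choose intervals $I_-$ and $I_+$ of $S$, adjacent to $U_0$ on either side, each of which is contained in or disjoint from each of $S'$ and $S''$. By Lemma \ref{lem:germ}, we may assume that $I_+\subseteq S''$. Suppose that $I_-$ is disjoint from $S'$.

The set $I_+$ is definable and contains infinitely many fibres of $S'$, so it contains an interval of $S'$. By Proposition \ref{prop:fibres}(3), some $g\in G[S']$ maps $S''$ into $I_+$. Then $W=g(I_-\cup U_0\cup I_+)$ is a Jordan set that lies in $I_-\cup I_+$ and meets both intervals. So an element of $G[W]\leq G[S]$ fixes $U_0$ and moves a point from $I_-$ to $I_+$. This is impossible, because $G[S]$ preserves the order of $S$.
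\end{proof}

\begin{lemma}\label{lem:line}
Let $\Lambda$ be a line with fibre group $N$. Then $G[\Lambda]$ acts highly homogeneously on the fibres of $\Lambda$, and $F_{G[\Lambda]}\preceq1/(2-F_N)$.
\end{lemma}

\begin{proof}
Fix $S\in\Sc$ inside $\Lambda$. Let $Z$ be a finite set of fibres of $S$, and let $U_0\notin Z$ be a fibre of $\Lambda$. We show that $G[\Lambda]$ can move $U_0$ into $S$ while fixing the fibres in $Z$ pointwise.

Choose $S_0,\dots,S_r=S$ in $\Sc$ such that $U_0\subseteq S_0$ and consecutive members meet. Suppose that $U_0$ has been moved into $S_i$, where $i<r$. If $S_i$ contains no fibre from $Z$, use $G[S_i]$ to move it into $S_{i+1}$. Otherwise, the fibres from $Z$ cut $S_i$ into intervals, and the interval $I$ containing our fibre has an endpoint in $Z$. By Lemma \ref{lem:overlap}, $I$ meets $S$. So $G[I]$ moves our fibre into $S$.

By induction, every finite set of fibres can be moved into $S$. High homogeneity now follows from Proposition \ref{prop:fibres}(3). In particular, there are at most $t!$ orbits on injective $t$-tuples of fibres, and Lemma \ref{lem:upper} gives the bound.
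\end{proof}

\begin{theorem}\label{thm:decomposition}
Let $G$ be tame.
\begin{enumerate}
\item There is a congruence whose classes are lines and singletons, such that the closure $\bar G$ of the group induced on the classes is monadically stable.
\item If $G$ is not monadically stable, then it has a segment whose fibre group $N$ satisfies $g_n(G)\to1/\rho(N)$.
\item If $G$ is primitive, then it is finite or a Cameron group.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Two lines that meet are nested, since one is a block and the other is a Jordan set. The lines through a point $x$ are $G_x$-invariant, so there are finitely many of them. Thus every segment lies in a maximal line, and the maximal lines are disjoint. Take these lines and the remaining singletons as the classes.

The group $\bar G$ is tame. If it were unstable, Fact \ref{fact:nip}(3) would give a definable linear quasi-order on a set of classes. Pull it back to $X$, where it is defined over a finite set $A$. Some $G_A$-orbit meets infinitely many classes of this quasi-order. That orbit is a segment contained in no maximal line, a contradiction. So $\bar G$ is stable, and hence monadically stable.

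(2) By (1) there is at least one line. The maximal lines fall into finitely many orbits; let $N_1,\dots,N_r$ be their fibre groups. Lemmas \ref{lem:upper} and \ref{lem:line} give
\[
F_G\preceq F_{\bar G}\Bigl(\sum_{i=1}^r\frac{F_{N_i}-1}{2-F_{N_i}}\Bigr).
\]
The series $F_{\bar G}$ is entire by Theorem \ref{thm:ms}. So $F_G(x)$ converges for $0\leq x<\min_i\rho(N_i)$. Together with Proposition \ref{prop:fibres}(2), this yields
\[\limsup g_n(G)\leq\max_i1/\rho(N_i)\leq\liminf g_n(G).\]

(3) If $G$ is monadically stable, use Fact \ref{fact:ms}(3). Otherwise it has a segment. The fibres are proper blocks, and so are singletons. The line is a block with more than one point, and so is all of $X$. Now apply Lemma \ref{lem:line} and Fact \ref{fact:cameron}.
\end{proof}

\subsubsection{Fibre groups}

It remains to study the fibre groups with $\rho(N)\geq1/2$. This will give the lower bound with only a polynomial loss, as well as the countability of $\Gamma$.

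\begin{proposition}\label{prop:small}
Let $H$ be a transitive tame group with $F_H(1/2)\leq2$.
\begin{enumerate}
\item $H$ embeds in a wreath product of two groups, each a finite primitive group (possibly of degree one) or a Cameron group.
\item $H$ is finitely related.
\item $F_H(x)\to\infty$ as $x$ increases to the radius of convergence of $F_H$.
\item $F_H$ belongs to a countable set of series that does not depend on $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every group $K$ of degree at least two has $F_K-1\succeq\phi$, where $\phi(x)=x+x^2/2$. We have $\phi(1/2)=5/8$, $\phi(5/8)=105/128$ and $\phi(105/128)>1$. So $H$ does not embed in a wreath product of three such groups. Hence, for any nontrivial proper congruence, the groups induced on a class and on the set of classes are primitive. Theorem \ref{thm:decomposition}(3) now gives (1).

Assertions (2)--(4) are clear for Cameron groups. For monadically stable groups they follow from Fact \ref{fact:ms}(2) and Theorem \ref{thm:ms}. So assume that $H$ is of neither kind, and choose a segment. Let $\BB$ be the set of translates of its fibres if these are not singletons, and the set of translates of its line otherwise. By Lemma \ref{lem:line}, $\BB$ is a system of nontrivial proper blocks. Let $H_2$ be the closure of the group induced on $\BB$. For $B\in\BB$, let $H_B$ be the closure of the group induced on $B$, and let $N_B=H[B]$.

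\emph{The quotients $H_B/N_B$ are finite.} The subgroup $N_B$ is closed, oligomorphic and normal in $H_B$. Suppose that $B$ is infinite. By Ramsey's theorem, there is a $2n$-set whose $n$-subsets lie in one $N_B$-orbit. As $H_B$ is highly homogeneous and normalizes $N_B$, every $2n$-set has this property. So $N_B$ is highly homogeneous, and is a Cameron group.

Thus $N_B$ is finitely related whether $B$ is finite or not, say by its orbits on $k_0$-tuples. Let $\bar a_B$ be a concatenation of representatives of these orbits. A permutation of $B$ that normalizes $N_B$ and maps $\bar a_B$ into its own $N_B$-orbit must lie in $N_B$. So $N_B$ has finite index in its normalizer. In particular, $Q_B=H_B/N_B$ is finite, every element of $H_B$ is induced by an element of $H$, and there are only countably many possible pairs $(N_B,H_B)$ up to isomorphism.

For finite $Z\subseteq\BB$, let $R_Z\leq\prod_{B\in Z}Q_B$ be the image of the subgroup of $H$ that stabilizes each block in $Z$.

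\emph{There is $j$ such that the projection $R_{Z'}\to R_Z$ is bijective whenever $Z\subseteq Z'$ and $|Z|\geq j$.} If $\BB$ is finite, take $j=|\BB|$. Suppose that it is infinite. We have
\[F_{H_2}(5/8)\leq F_H(1/2)\leq2<1+\tfrac58+\tfrac{25}{48}=F_{\Betw}(5/8)\leq F_{\Lin}(5/8).\]
So $H_2$ is $\Cyc$, $\Sep$ or $S_\omega$. Each of these is transitive on the pairs $(B,Z)$ with $B\notin Z$ and $|Z|$ fixed.

Let $h\in H_B$ represent $q\in Q_B$, and suppose that $(q,1,\dots,1)\in R_{\{B\}\cup Z}$ for all finite $Z\not\ni B$. Multiplying by elements of the groups $N_{B'}$, we find elements of $H$ that agree with $h$ on $B$ and fix any finitely many other blocks pointwise. As $H$ is closed, $h\in N_B$, so $q=1$. Since $Q_B$ is finite, it follows that $R_{\{B\}\cup Z}\to R_Z$ is injective for some $Z$. By transitivity it is injective for all $(B,Z)$ with $|Z|$ large. Hence $|R_Z|$, which depends only on $|Z|$, is eventually non-increasing and so eventually constant. This proves the claim.

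We obtain a finite group $R\leq\prod_{B\in\BB}Q_B$ that projects isomorphically onto $R_Z$ whenever $|Z|\geq j$.

\emph{Proof of (2).} Let $\sigma$ preserve all $H$-orbits on $k$-tuples, where $k$ is large. Since $H_2$ is finitely related, $\sigma$ permutes $\BB$ as an element of $H_2$. Let $Z\subseteq\BB$ be finite with $|Z|\geq j$. After composing $\sigma$ with an element of $H$, we may assume that it stabilizes each $B\in Z$. Since $H_B$ is finitely related, $\sigma$ then determines an element $\bar\sigma\in\prod_{B\in Z}Q_B$.

Let $Z'\subseteq Z$ have at most $j+1$ elements. If $k\geq(j+1)|\bar a_B|$, some element of $H$ agrees with $\sigma$ on all the tuples $\bar a_B$ with $B\in Z'$. So the projection of $\bar\sigma$ to $Z'$ lies in $R_{Z'}$. An element of $R$ is determined by any $j$ of its coordinates, and therefore $\bar\sigma\in R_Z$. Thus $\sigma$ agrees with an element of $H$ on $\bigcup Z$. As $Z$ was arbitrary and $H$ is closed, $\sigma\in H$.

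\emph{Proof of (3) and (4).} For $q\in Q_B$, let $\Phi_q$ be the exponential generating function of the $N_B$-orbits on nonempty injective tuples that are fixed by $q$. Thus $0\preceq\Phi_q\preceq\Phi_1=F_{N_B}-1$. Counting as in Lemma \ref{lem:upper} and applying Burnside's lemma, we get
\begin{equation}\label{eq:burnside}
F_H=1+\sum_{t\geq1}\frac1{t!}\sum_{(B_1,\dots,B_t)}\frac1{|R_Z|}\sum_{r\in R_Z}\prod_{i=1}^t\Phi_{r_{B_i}}.
\end{equation}
Here $(B_1,\dots,B_t)$ runs over representatives of the orbits on injective $t$-tuples of blocks, and $Z=\{B_1,\dots,B_t\}$. The orders $|R_Z|$ are bounded, so for some $c>0$,
\[cF_{H_2}(F_{N_B}-1)\preceq F_H\preceq F_{H_2}(F_{N_B}-1).\]
Property (3) holds for finite groups and Cameron groups, and it is preserved by this composition. So it holds for $H$.

If $\BB$ is finite, then \eqref{eq:burnside} is a rational polynomial in the series $\Phi_q$, which gives (4). Suppose that $\BB$ is infinite. Call $B$ and $B'$ equivalent if $\Phi_{r_B}=\Phi_{r_{B'}}$ for all $r\in R$. This is a congruence of the infinite primitive group $H_2$ with finitely many classes, so it has just one class. Write $\Phi_r$ for the common value. For $t\geq j$, the $t$-th term of \eqref{eq:burnside} is
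\[\frac{f_t(H_2)}{|R|}\sum_{r\in R}\Phi_r^{\,t}.\]
So $F_H$ is determined by $H_2$, the pair $(N_B,H_B)$, the integer $j$, a finite list of series $\Phi_r$, and a rational polynomial in the $\Phi_q$. There are only countably many choices for these data.
\end{proof}

We can now assemble the main theorem.

\begin{theorem}\label{thm:main}
Every countably infinite $\omega$-categorical structure $\fa$ satisfies exactly one of the alternatives (1)--(4) of Theorem \ref{thm:intro}, and all the parameters allowed in (1)--(3) occur.
\end{theorem}

\begin{proof}
Let $G=\aut(\fa)$. If $G$ is monadically stable, it has a type by Theorem \ref{thm:ms}. For type $(1,d,a)$ we have $\ell_n=n^{(1-1/d+o(1))n}$, and for the other types we have $\ell_n=n^{(1-o(1))n}$. By Fact \ref{fact:ms}(4), this gives alternatives (1) and (2), respectively, with all parameters occurring.

Suppose that $G$ is not monadically stable. If it is not tame, then (4) holds by Lemma \ref{lem:wild}. Otherwise, Theorem \ref{thm:decomposition} gives a fibre group $N$ with $g_n(G)\to\gamma=1/\rho(N)\geq1$. If $\gamma>2$, then (4) holds.

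So assume $\gamma\leq2$. Then $F_N(1/2)\leq2$, and Proposition \ref{prop:small} applies to $N$. Since $N$ is finitely related, Proposition \ref{prop:fibres}(1) gives a finite $C$ with $H_C=N$. Hence
\[F_{G_C}\succeq1/(2-F_N).\]
By Proposition \ref{prop:small}(3), we have $F_N(1/\gamma)=2$, and $1/\gamma$ lies strictly inside the disc of convergence of $F_N$. So the numbers $f_n(N)\gamma^{-n}$, for $n\geq1$, form a probability distribution with finite mean and positive mass at $1$. By the renewal theorem \cite{EFP49}, the coefficients of $1/(2-F_N)$ are asymptotic to $c\gamma^n$ for some $c>0$. Fact \ref{fact:basic}(2) now gives $\ell_n(G)\geq\gamma^nn!/p(n)$. This is (4) if $\gamma=2$, and it is (3) with $H=N$ if $\gamma<2$.

Alternatives (3) and (4) exclude each other, because (4) implies $\gamma(G)\geq2$. Finally, if $H$ and $\gamma$ are as in (3), then the closure of $H\wr\Lin$ realizes them by \eqref{eq:wr}.
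\end{proof}

\section{The constants between $1$ and $2$}

By Theorem \ref{thm:main}, $\Gamma$ is the set of $\gamma\in[1,2)$ such that $F_H(1/\gamma)=2$ for some transitive oligomorphic group $H$.

\begin{theorem}\label{thm:constants}
The three assertions of Theorem \ref{thm:introconstants} hold.
\end{theorem}

\begin{proof}
(1) Let $F_H(1/\gamma)=2$ with $\gamma<2$. We may assume that $H$ is closed. Then $\gamma(H)\leq\gamma<2$, so $H$ is tame by Lemma \ref{lem:wild}. Also $F_H(1/2)<2$. Now apply parts (1) and (4) of Proposition \ref{prop:small}.

(2) The group $S_d$ gives the constant $\gamma_d$. If $H$ has infinite degree, then $F_H\succeq e^x$, so its constant is at least $1/\log2$. If $H$ has finite degree $d$ and $H\neq S_d$, then $\ell_d(H)\geq2$. In this case, for $0<x\leq1$,
\[
F_H(x)\geq\sum_{i\leq d}\frac{x^i}{i!}+\frac{x^d}{d!}>e^x,
\]
because $d\geq 2$ and $\sum_{i>d}x^i/i!\leq x^d/(d\cdot d!)$. So the constant of $H$ exceeds $1/\log2$.

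(3) The group $S_\omega$ gives $1/\log2$. The series $F_{S_d}$ and $F_{A_d}$ both converge to $e^x$ locally uniformly as $d\to\infty$. By the proof of (2), the constants of the symmetric groups approach $1/\log2$ from below, and those of the alternating groups approach it from above. Finally, $F_{\Cyc}(x)=1-\log(1-x)$, so
\[
F_{\Cyc\wr S_d}(x)=\sum_{i\leq d}\frac{(-\log(1-x))^i}{i!}.
\]
For $0<x<1$ this increases strictly to $1/(1-x)$ as $d\to\infty$. Hence the corresponding constants lie in $\Gamma$ and increase to $2$.
\end{proof}

\end{document}
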